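\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bc}{\mathbf c_1}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Transversality for arbitrary postcritical sets]{Transversality and persistence for marked maps with arbitrary postcritical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
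Levin, Shen and van Strien proved that, for a locally defined holomorphic map with finite postcritical set and no parabolic cycle in it, a lifting property forces the critical relations either to unfold transversally or to persist along a manifold. We remove both assumptions on the postcritical set. Under the lifting property alone, the dynamics on this set persists along a complex manifold whose tangent space consists of all invariant quasiconformal vector fields.

If the critical orbits are summable, this tangent space is the kernel of the matrix which compares parameter and phase derivatives, and for real maps the determinant of this matrix is non-negative. As applications we obtain positive transversality at summable parameters for families with a flat critical point, for the sine family and for real polynomials.
\end{abstract}
\maketitle

\section{Introduction}

How does a critical orbit respond to a change of parameter? For the family $f_c(x)=x^2+c$ the answer is measured by
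\[
Q=\lim_{n\to\infty}\frac{\frac{d}{dc}f_c^{n+1}(0)}{Df_c^{n}(c)}=\sum_{n\ge0}\frac1{Df_c^n(c)},
\]
where the sum is cut off if the orbit returns to $0$. Tsujii \cite{Ts} showed that $Q>0$ at real periodic and Collet--Eckmann parameters. At periodic parameters this inequality gives monotonicity of entropy. At parameters with an infinite critical orbit, $Q\ne0$ is the starting point for parameter exclusion and for comparing phase space with parameter space.

For globally defined maps, infinite orbits have been studied through the pushforward operator on quadratic differentials. The usual hypothesis is summability, meaning that the series above converges absolutely. See Levin \cite{Le1,Le2}, Avila \cite{Av} and Makienko \cite{Ma} for polynomials and rational maps, and Astorg \cite{As} for maps of finite type.

Levin, Shen and van Strien \cite{LSvS} found a method for maps which are only locally defined, such as maps with a flat critical point. They assume that holomorphic motions of the postcritical set can be lifted indefinitely over a fixed disc. Their Main Theorem states that, if this set is \emph{finite} and contains no parabolic cycle, then the critical relations either unfold transversally or persist on a manifold of positive dimension. For real maps they also determine the sign. In \cite{LSvS2} they treat one infinite orbit converging to an attracting or non-degenerate parabolic cycle. There they assume the lifting property on a larger set and obtain a dichotomy for the multiplier. To our knowledge, no such theorem was available for other infinite orbits, even those landing in a hyperbolic Cantor set.

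Here we prove the dichotomy with no condition on the critical orbits beyond boundedness, which the lifting property itself requires. The orbits may be recurrent and may accumulate at points where the map is undefined. For summable orbits the dichotomy is decided by an explicit determinant, and in the real case we obtain its sign.

Two steps of \cite{LSvS} fail for infinite sets. An average of holomorphic motions need not be injective, and persistence is no longer expressed by finitely many analytic equations. We overcome this by turning the lifting operation into a holomorphic germ on a Banach space of Beltrami coefficients, and proving that its iterates are bounded on a common ball.

Several ideas are borrowed. The transfer operator and the averaging of lifts come from \cite{LSvS}. The use of averages to show that a fixed point set is smooth goes back to H.~Cartan and Vigu\'e, and in Banach spaces to Mazet and Vigu\'e \cite{MV}. Lemma~\ref{lem:baire} is a version of a classical argument of Hartogs type. The invariant functional attached to a summable orbit is Levin's \cite{Le1,Le2}, and the continuity argument for the sign is Tsujii's. Our invariant vector fields correspond to the horizontal directions of Avila, Lyubich and de Melo \cite{ALM}.

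\section{Statement of results}

\subsection{Marked maps and their deformations}
We use the setting of \cite{LSvS} without the finiteness assumption. Let $P_0=\{c_{0,1},\dots,c_{0,\nu}\}\subset\C$ and let $U\subset\C$ be open. A \emph{marked map} is a map $g\colon P_0\cup U\to\C$, holomorphic on $U$, such that all $c_{n,j}=g^n(c_{0,j})$ are defined, the \emph{postcritical set}
\[
X=\{c_{n,j}: n\ge1,\ 1\le j\le\nu\}
\]
is bounded, $X\setminus P_0\subset U$, and $g'\neq0$ on $X\setminus P_0$. We do not assume $\overline X\subset U\cup P_0$. Put $\bc=(c_{1,j})_{j=1}^\nu$, and write $h(\bc)=(h(c_{1,j}))_{j=1}^\nu$ for a function $h$ on $X$.

A \emph{local holomorphic deformation} $(g,G,\bp)_W$ consists of a domain $W\subset\C^\nu$ containing $\bc$ and holomorphic maps $\bp=(p_j)\colon W\to\C^\nu$ and $G\colon W\times U\to\C$, with $p_j(\bc)=c_{0,j}$ and $G_{\bc}=g|U$. It is \emph{real} if $P_0\cup X\subset\R$, the sets $U,W$ are invariant under complex conjugation, and $G,\bp$ commute with conjugation. We denote by $L(x)$ the row vector $\partial_wG_w(x)|_{w=\bc}$.

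\subsection{The lifting property}
A \emph{holomorphic motion} of $X$ over a pointed complex manifold is a family of injections $h_\lambda\colon X\to\C$ which is holomorphic in $\lambda$ and equals the identity at the base point. A motion $\hat h$ is a \emph{lift} of $h$ if, for all $\lambda$, we have $w:=h_\lambda(\bc)\in W$ and
\begin{equation}\label{eq:lift}
\begin{aligned}
&\hat h_\lambda(x)\in U,\quad G_w(\hat h_\lambda(x))=h_\lambda(g(x))&&\text{for }x\in X\setminus P_0,\\
&\hat h_\lambda(c_{0,j})=p_j(w)&&\text{for }c_{0,j}\in X.
\end{aligned}
\end{equation}
The deformation has the \emph{lifting property} if every motion $h^{(0)}$ of $X$ over $\D$ has successive lifts $h^{(1)},h^{(2)},\dots$ over some common disc $\D_\eps$, with $h^{(k)}_\lambda(x)$ bounded uniformly in $k,\lambda,x$. For a real deformation, the \emph{real lifting property} asks this only of motions which are real for real $\lambda$.

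\subsection{Persistence and infinitesimal persistence}
A motion is \emph{invariant} if it is its own lift. It then conjugates $g|X$ to $G_w$ on the postcritical set of $G_w$. By a \emph{curve} we mean a holomorphic germ $w\colon(\C,0)\to(W,\bc)$. A curve is \emph{persistent} if $w(\lambda)=h_\lambda(\bc)$ for some invariant motion $h$ over a disc.

Differentiating \eqref{eq:lift} at the base point gives the \emph{transfer operator} on $\C^X$:
\[
\cA v(x)=\frac{v(g(x))-L(x)v(\bc)}{g'(x)}\quad(x\notin P_0),\qquad
\cA v(c_{0,j})=Dp_j(\bc)\,v(\bc).
\]
Let $\cZ\subset\C^X$ be the set of velocities $\dot h=\partial_\lambda h_\lambda|_{\lambda=0}$ of holomorphic motions of $X$ over discs. These are the restrictions to $X$ of quasiconformal vector fields. If $X$ is finite then $\cZ=\C^X$. The directions of infinitesimal persistence form the space
\[
T=\{v(\bc): v\in\cZ,\ \cA v=v\}\subset\C^\nu .
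\]

\subsection{Summable orbits}
Let $q_j\in\{1,2,\dots,\infty\}$ be the first $n\ge1$ with $c_{n,j}\in P_0$. If $q_j<\infty$, define $j'$ by $c_{q_j,j}=c_{0,j'}$. Put $D_{n,j}=Dg^n(c_{1,j})$ for $0\le n<q_j$. The index $j$ is \emph{summable} if
\[
\sum_{1\le n<q_j}\frac{1+\|L(c_{n,j})\|}{|D_{n,j}|}<\infty .
\]
This holds if $q_j<\infty$, or if the orbit lands on a repelling cycle. When $L$ is bounded on $X\setminus P_0$, it is the usual summability condition. For summable $j$ and $|\rho|\le1$ define the row vector
\[
M_j(\rho)=e_j+\sum_{1\le n<q_j}\rho^n\frac{L(c_{n,j})}{D_{n,j}}-\rho^{q_j}\frac{Dp_{j'}(\bc)}{D_{q_j-1,j}} .
\]
Here $e_j$ is the $j$-th unit vector, and the last term is omitted if $q_j=\infty$. Write $M_j=M_j(1)$. In terms of the germs $\xi_{n,j}(w)=G_w^{n-1}(w_j)$, the chain rule gives
\begin{equation}\label{eq:rows}
M_j=\frac{D(\xi_{q_j,j}-p_{j'})(\bc)}{D_{q_j-1,j}}\quad(q_j<\infty),\qquad
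M_j=\lim_{n\to\infty}\frac{D\xi_{n+1,j}(\bc)}{D_{n,j}}\quad(q_j=\infty).
\end{equation}
If all indices are summable, let $M$ be the matrix with rows $M_j$ and put $Q=\det M$. \emph{Transversality} means $Q\ne0$, and \emph{positive transversality} means $Q>0$.

Call a curve $w(\lambda)$ \emph{passive} if $\xi_{q_j,j}=p_{j'}$ along it whenever $q_j<\infty$, and, whenever $q_j=\infty$, the germs $\xi_{n,j}(w(\lambda))$, $n\ge1$, extend to uniformly bounded holomorphic functions on a common disc.

\subsection{Statement of the Main Theorem}

\begin{mtheorem}
Suppose that $(g,G,\bp)_W$ has the lifting property, or that it is real and has the real lifting property.
\begin{enumerate}
\item There is a complex submanifold $S$ of a neighbourhood of $\bc$, with $\bc\in S$ and tangent space $T$ at $\bc$, and an invariant holomorphic motion $h_w$ of $X$ over $(S,\bc)$ with $h_w(\bc)=w$. Each $h_w$ extends to a quasiconformal homeomorphism of $\C$. A curve is persistent if and only if it lies in $S$.
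\item If $s$ indices are summable, the corresponding rows $M_j$ vanish on $T$ and have rank at least $s-\dim S$. If all indices are summable, then $\ker M=T$ and every passive curve lies in $S$. In that case exactly one of the following holds: transversality, or $\dim S>0$.
\item If the deformation is real and all indices are summable, then exactly one of the following holds: positive transversality, or $\dim S>0$.
\end{enumerate}
\end{mtheorem}

Part (1) assumes nothing about the orbits. Appendix~\ref{app} shows that $\cZ$ cannot be replaced there by the space of bounded functions, and that convergence of the series $M_j$ is not enough for (2).

\subsection{The case of a finite postcritical set}
Let $X$ be finite. Let $Y$ be the analytic germ of parameters $w$ for which $c_{n,j}\mapsto\xi_{n,j}(w)$, $n\le q_j$, is a well-defined function on $X$ sending each $c_{0,j}\in X$ to $p_j(w)$. A curve is persistent exactly when it lies in $Y$. By the curve selection lemma, $Y=S$ as germs. So the set where all critical relations persist is smooth with tangent space $T$, even when $X$ contains parabolic cycles.

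In the absence of parabolic cycles, the implicit function theorem shows that $Y$ is cut out by the $\nu$ relations $\mathcal R=0$ of \cite{LSvS}. Moreover $\ker D\mathcal R(\bc)=T$ by \cite[Theorem 4.1]{LSvS}. This recovers their dichotomy.

Their sign statement is proved for repelling cycles \cite[Corollary 4.3]{LSvS}. In that case their normalised determinant is $Q\prod_j(1-1/\kappa_j)$, where $\kappa_j$ is the multiplier occurring in the $j$-th preperiodic relation. So it is recovered by (3).

\subsection{Transversality for families}
As in \cite{LSvS}, let $\mathcal F$ be the class of holomorphic maps $f\colon U\to V$ between bounded open sets such that $0\in\overline U$, the map $f\colon U\setminus\{0\}\to V\setminus\{0\}$ is an unbranched covering, and
\[
U\subset B(0,d)\subset V\cup\{0\},\qquad d=\diam U .
\]
The \emph{robust separation property} is the inclusion $\overline{B(0,d)}\subset V\cup\{0\}$.

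\begin{theorem}\label{thm:add}
Let $f\in\mathcal F$ and $g=f+c$. Suppose that the orbit $X$ of $c$ stays in $U\setminus\{0\}$.
\begin{enumerate}
\item Either no $v\in\cZ$ satisfies $v(c)=1$ and $v\circ g=1+g'v$, or $g|X$ is conjugate by a holomorphic motion to $f+w$ on the orbit of $w$, for all $w$ near $c$.
\item Assume robust separation and $\sum_n|Dg^n(c)|^{-1}<\infty$. If $f$ and $c$ are real, then $Q=\sum_{n\ge0}1/Dg^n(c)>0$. For complex $f$ and $c$, we have $Q\neq0$ provided $U$ is simply connected and contains $\overline X$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor:flat}
Let $\ell\ge1$, $b>2(e\ell)^{1/\ell}$ and $f_c(x)=be^{-1/|x|^\ell}+c$. Let $\beta$ be the smallest positive solution of $b=2\beta e^{1/\beta^\ell}$. At every $c\in[-\beta,0)$ with $\sum_n|Df_c^n(c)|^{-1}<\infty$ we have $\sum_{n\ge0}1/Df_c^n(c)>0$.
\end{coro}

\begin{theorem}\label{thm:mult}
Let $f$ be a non-affine real entire function with $f(0)=0$ and $f(c)=1$ for some $c>0$. Suppose that its finite singular values lie in $\{0,1\}$, or that $f$ is odd and they lie in $\{0,\pm1\}$. Let $g=af$ with $a>0$. If the orbit $c_n=g^{n-1}(a)$ is infinite, lies in a compact subset of $(0,\infty)$, and $\sum_n|Dg^n(a)|^{-1}<\infty$, then
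\[
Q=\frac1a\sum_{n\ge0}\frac{c_{n+1}}{Dg^n(a)}>0 .
\]
\end{theorem}

This applies to $a\sin x$ and $a\sin^2x$, for example. For such maps of finite type the new information is the sign; compare \cite{As}. The same is true of the next statement, where $Q\neq0$ is due to Levin \cite{Le2}.

\begin{theorem}\label{thm:poly}
Let $f$ be a real monic centred polynomial whose critical points are real and have bounded orbits, with $\sum_n|Df^n(v)|^{-1}<\infty$ for every critical value $v$. Parametrise nearby monic centred polynomials with the same critical multiplicities by their critical values. Then $Q>0$.
\end{theorem}

These results do not exclude the alternative $\dim S>0$ at summable parameters for every family considered in \cite{LSvS}. We have not done so for maps in $\mathcal F$ without robust separation, nor for the non-entire members of their multiplicative classes.

\section{Organisation of the paper and outline of the proof}

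In Section~\ref{sec:unif} we parametrise motions of $X$ by harmonic Beltrami coefficients. We then show
\[
\text{lifting property}\ \Longrightarrow\ \text{lifting is a holomorphic germ $\sigma$ with bounded iterates.}
\]
In particular $\cA$ is power bounded on $\cZ$. In Section~\ref{sec:pers} we average the iterates of $\sigma$ and prove that its fixed points form a manifold, which gives (1). In Section~\ref{sec:sum} we show that each linear relation between the rows $M_j$ yields an $\cA$-invariant functional. This functional survives averaging, and so produces an invariant vector field; (2) and (3) follow. Section~\ref{sec:fam} contains the applications. The hypothesis of the Main Theorem is in force throughout Sections~\ref{sec:unif}--\ref{sec:sum}.

\section{The lifting property and the spectrum of $\cA$}\label{sec:unif}

\subsection{Harmonic Beltrami coefficients}
Fix distinct real points $z_1,z_2$ at distance greater than $1$ from $X$. Let $\Omega=\C\setminus(\overline X\cup\{z_1,z_2\})$, and let $\varrho$ be the hyperbolic density on the components of $\Omega$. Define
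\[
\cH=\{\mu\in L^\infty(\C):\varrho^2\overline\mu\text{ is holomorphic on }\Omega\},
\]
and let $\cH_r$ be its open ball of radius $r$ about $0$. No condition is imposed on $\mu|\overline X$. By Weyl's lemma, $\cH$ is the annihilator of the functions $\varrho^2\partial\chi$ with $\chi\in C_c^\infty(\Omega)$. Hence it is weak* closed.

For $\|\mu\|<1$, let $H(\mu)\in\C^X$ be the restriction to $X$ of the quasiconformal map with Beltrami coefficient $\mu$ which fixes $z_1,z_2,\infty$. We use three classical facts.

\smallskip
\noindent\textbf{(F1)} (Ahlfors--Bers \cite{AB}.) Each function $\mu\mapsto H(\mu)(x)$ is holomorphic, and its derivative at $0$ is
\begin{equation}\label{eq:kernel}
\dot H\mu(x)=\int_\C\Gamma(z,x)\mu(z)\,dA(z),\qquad
\Gamma(z,x)=-\frac1\pi\frac{(x-z_1)(x-z_2)}{(z-z_1)(z-z_2)(z-x)} .
\end{equation}
The $L^1$ norms of $\Gamma(\cdot,x)$, $x\in X$, are bounded. The integral defines a continuous function of $x\in\C$ in $W^{1,2}_{loc}$, whose $\bar\partial$-derivative is $\mu$.

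\smallskip
\noindent\textbf{(F2)} (Bers--Royden \cite[Theorems 2 and 3]{BR}.) Let $h$ be a motion of $X$ over $\D_\eps$ with $|h_\lambda(x)-x|<1$, so that it extends to $z_1,z_2,\infty$ as the identity. Then there is a holomorphic map $\beta\colon\D_{\eps/3}\to\cH_1$ with $\beta(0)=0$ and $h_\lambda=H(\beta(\lambda))$.

\smallskip
\noindent\textbf{(F3)} (Bers \cite{Be1,Be2}; see also \cite{GL}.) The functions $\Gamma(\cdot,x)$, $x\in\overline X$, span a dense subspace of the integrable holomorphic functions on $\Omega$. An element of $\cH$ whose integral over $\Omega$ against every such function is zero vanishes on $\Omega$.

\smallskip
By the $\lambda$-lemma \cite{MSS}, every motion of $X$ tends to the identity uniformly as $\lambda\to0$. So (F2) applies to it on a small disc, and $\cZ=\dot H(\cH)$. In particular, elements of $\cZ$ are bounded.

\begin{lemma}\label{lem:inj}
The map $\dot H$ is injective on $\cH$. If $\beta,\tilde\beta$ are holomorphic germs from a Banach space to $\cH$ which vanish at $0$ and satisfy $H\circ\beta=H\circ\tilde\beta$, then $\beta=\tilde\beta$.
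\end{lemma}
\begin{proof}
If $\dot H\mu=0$, the integral \eqref{eq:kernel} vanishes for $x\in\overline X$. Its derivative $\mu$ then vanishes almost everywhere on $\overline X$, and (F3) gives $\mu=0$ on $\Omega$.

For the second assertion, restrict to a line. If $\beta-\tilde\beta=\lambda^me+O(\lambda^{m+1})$, then the coefficient of $\lambda^m$ in $H\circ\beta-H\circ\tilde\beta$ is $\dot He$. Hence $e=0$.
\end{proof}

\subsection{Lifting over a common ball}
Let $\cH'=\cH$ if we assume the lifting property. If we assume only the real lifting property, let $\cH'$ be the closed real subspace defined by $\mu(\bar z)=\overline{\mu(z)}$. In both cases each $\mu\in\cH$ can be written as $\mu_1+i\mu_2$ with $\mu_1,\mu_2\in\cH'$ of norm at most $\|\mu\|$.

\begin{lemma}\label{lem:baire}
Let $(\varphi_i)$ be a family of holomorphic function germs at $0\in\cH$, and let $\Omega_i\ni\varphi_i(0)$ be bounded open subsets of $\C$. Suppose that for each $\mu\in\cH'$ there is $\eps>0$ such that, for all $i$, the germ $\lambda\mapsto\varphi_i(\lambda\mu)$ extends to a holomorphic map $\D_\eps\to\Omega_i$. Then there is $r>0$ such that every $\varphi_i$ extends to a holomorphic map $\cH_r\to\Omega_i$.
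\end{lemma}
\begin{proof}
Lifting to the universal cover of the relevant component of $\Omega_i$, we may assume $\Omega_i=\D$ and $\varphi_i(0)=0$. Let $P_{i,m}$ be the homogeneous Taylor term of degree $m$ of $\varphi_i$. By Cauchy's estimate, the closed sets
\[
\{\mu\in\cH':|P_{i,m}(\mu)|\le N^m\text{ for all }i,m\},\qquad N=1,2,\dots,
\]
cover $\cH'$. By Baire's theorem, one of them contains a closed ball of $\cH'$, say with centre $\mu_0$ and radius $s$.

The symmetric multilinear form of a homogeneous polynomial $P$ of degree $m$ is given by the polarisation formula \cite[Theorem 1.10]{Mu}
\[
\check P(\mu_1,\dots,\mu_m)=\frac1{2^mm!}\sum_{\epsilon_l=\pm1}\epsilon_1\cdots\epsilon_m\,P\Big(\mu_0+\sum_l\epsilon_l\mu_l\Big).
\]
Taking $\|\mu_l\|\le s/m$, we see that $\check P_{i,m}$ has norm at most $(Nm/s)^m/m!\le(eN/s)^m$ on $\cH'$. Hence $|P_{i,m}(\mu)|\le(2eN\|\mu\|/s)^m$ on $\cH$. For $r=s/(6eN)$, all the Taylor series converge on $\cH_r$, with sums of modulus at most $1/2$.
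\end{proof}

Put $F_0=H$. Given $F_k$, the equations \eqref{eq:lift} with $h=F_k$ and $\hat h=F_{k+1}$ determine, by the implicit function theorem, a unique holomorphic germ $\mu\mapsto F_{k+1}(\mu)(x)$ at $0\in\cH$ with value $x$, for each $x\in X$. A priori the domains of these germs depend on $k$ and $x$.

\begin{prop}\label{prop:ball}
There is $r\in(0,1)$ such that every $F_k$ extends to a holomorphic motion of $X$ over $\cH_r$, with $|F_k(\mu)(x)-x|<1$, and $F_{k+1}$ is a lift of $F_k$.
\end{prop}
\begin{proof}
Choose $\delta\le1$ so that $W$ contains the polydisc of radius $\delta$ about $\bc$. We apply Lemma~\ref{lem:baire} to the following germs and targets:
\begin{itemize}
\item $F_k(\cdot)(x)$, with target $B(x,\delta)\cap U$ if $k\ge1$ and $x\notin P_0$, and with target $B(x,\delta)$ otherwise;
\item $F_k(\cdot)(x)-F_k(\cdot)(y)$ for $x\ne y$, with target $B(x-y,2\delta)\setminus\{0\}$.
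\end{itemize}
For $\mu\in\cH'$, the motion $H(\lambda\mu)$ has uniformly bounded successive lifts over some disc. Their germs are $F_k(\lambda\mu)$. By the Schwarz lemma, on a smaller disc they all move points by less than $\delta$. So the hypothesis of Lemma~\ref{lem:baire} holds.

The resulting extensions are injective in $x$, and take values for which both sides of \eqref{eq:lift} are defined. These equations therefore hold on $\cH_r$ by the identity theorem.
\end{proof}

Together with (F2), this shows that the real lifting property implies the lifting property.

\subsection{The lifting germ}

\begin{prop}\label{prop:sigma}
There are holomorphic maps $\sigma_k\colon\cH_{r/3}\to\cH_1$ with $\sigma_k(0)=0$ and $H\circ\sigma_k=F_k$. With $\sigma=\sigma_1$, we have $\sigma_0=\mathrm{id}$ and $\sigma_{k+1}=\sigma_k\circ\sigma$ on a ball independent of $k$. The operator $A=D\sigma(0)$ satisfies
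\[
\dot HA=\cA\dot H,\qquad \|A^k\|\le3/r\quad(k\ge0).
\]
\end{prop}
\begin{proof}
Fix $k$. By (F2), for each $\mu\ne0$ we can write
\[
F_k(\lambda\mu)=H\Big(\sum_{m\ge1}s_m(\mu)\lambda^m\Big)\quad\text{for }|\lambda|<\frac r{3\|\mu\|},
\]
where the sum lies in $\cH_1$. Put $s_m(0)=0$. Cauchy's estimate gives
\begin{equation}\label{eq:sm}
\|s_m(\mu)\|\le(3\|\mu\|/r)^m .
\end{equation}

We claim that $s_m$ is a continuous homogeneous polynomial of degree $m$. Assume this for smaller indices and compare the coefficients of $\lambda^m$ at $x\in X$. Then $\dot Hs_m(\mu)(x)$ is the $m$-th Taylor term of $F_k(\mu)(x)$, minus finitely many continuous multilinear expressions in $s_1(\mu),\dots,s_{m-1}(\mu)$ of total degree $m$. So it is a homogeneous polynomial of degree $m$ in $\mu$.

Now apply the polarisation formula, with $\mu_0=0$, to $s_m$. After composition with the injective linear map $\dot H$, the result is multilinear with diagonal $\dot Hs_m$. Hence the result is itself multilinear with diagonal $s_m$. It is bounded by \eqref{eq:sm}, which proves the claim. Put $\sigma_k=\sum_ms_m$.

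The germs $F_k\circ\sigma$ and $F_{k+1}$ agree for $k=0$ and obey the same recursion in $k$. So they agree for all $k$. Lemma~\ref{lem:inj} gives $\sigma_0=\mathrm{id}$ and $\sigma_k\circ\sigma=\sigma_{k+1}$ as germs. The latter identity then holds on any ball in $\cH_{r/3}$ about $0$ which $\sigma$ maps into $\cH_{r/3}$.

Thus $A^k=D\sigma_k(0)$, and \eqref{eq:sm} bounds its norm. Differentiating $H\circ\sigma=F_1$ gives $\dot HA=\cA\dot H$.
\end{proof}

So $\cA$ preserves $\cZ\cong\cH$, and its spectrum there lies in $\overline\D$.

\section{The lifting property and persistence}\label{sec:pers}

\subsection{Averaging}
Fix a Banach limit $\LIM$ on bounded complex sequences. It is linear, of norm one and shift invariant, and it extends the usual limit. For a bounded sequence $(\mu_k)$ in $\cH$, define $\LIM\mu_k\in L^\infty$ by
\begin{equation}\label{eq:LIM}
\int\varphi\,\LIM\mu_k=\LIM\int\varphi\mu_k\qquad(\varphi\in L^1(\C)).
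\end{equation}
Since $\cH$ is weak* closed, this defines a bounded linear map $\ell^\infty(\cH)\to\cH$.

By \eqref{eq:kernel}, $\LIM$ commutes with each functional $\mu\mapsto\dot H\mu(x)$. Each value $\cA v(x)$ involves only finitely many values of $v$, and $\dot H$ is injective. Therefore
\begin{equation}\label{eq:comm}
A\LIM\mu_k=\LIM A\mu_k .
\end{equation}

Let $\cK=\ker(I-A)$, and define
\[
\Pi\mu=\LIM A^k\mu,\qquad\Psi(\mu)=\LIM\sigma_k(\mu).
\]
By \eqref{eq:comm} and shift invariance, $\Pi$ is a bounded projection onto $\cK$. By \eqref{eq:sm}, the map $\mu\mapsto(\sigma_k(\mu))_k$ is holomorphic from $\cH_{r/3}$ to $\ell^\infty(\cH)$. So $\Psi$ is holomorphic, with $\Psi(0)=0$ and $D\Psi(0)=\Pi$.

\begin{lemma}\label{lem:K}
The map $\mu\mapsto\dot H\mu(\bc)$ is an isomorphism from $\cK$ onto $T$.
\end{lemma}
\begin{proof}
It is onto by the definition of $T$. If $\cA v=v$ and $v(\bc)=0$, then $v(g(x))=g'(x)v(x)$ for $x\in X\setminus P_0$. Every point of $X$ has the form $c_{n,j}$ with $1\le n\le q_j$. Hence $v=0$.
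\end{proof}

\subsection{The fixed points of $\sigma$}

\begin{prop}\label{prop:fix}
Near $0$, the fixed points of $\sigma$ form a complex submanifold $\Sigma$ with tangent space $\cK$ at $0$.
\end{prop}
\begin{proof}
Consider the equation
\begin{equation}\label{eq:Sigma}
(I-\Pi)(\Psi(\mu)-\mu)=0 .
\end{equation}
Its left side takes values in $\ker\Pi$ and has derivative $-(I-\Pi)$ at $0$. By the implicit function theorem, its small solutions form a holomorphic graph $\Sigma$ over a ball in $\cK$, tangent to $\cK$. A small fixed point of $\sigma$ is fixed by all $\sigma_k$, hence by $\Psi$, and so lies in $\Sigma$.

For the converse it suffices, by the identity theorem, to show that $\sigma\circ\gamma=\gamma$ for every holomorphic germ $\gamma\colon(\C,0)\to(\Sigma,0)$. Suppose instead that
\[
\sigma(\gamma(\lambda))-\gamma(\lambda)=\lambda^me+O(\lambda^{m+1}),\qquad e\ne0,\ m\ge1 .
\]
Applying $\sigma_k$ to both curves gives $\sigma_{k+1}\circ\gamma-\sigma_k\circ\gamma=\lambda^mA^ke+O(\lambda^{m+1})$. Summing, we get
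\[
\sigma_k\circ\gamma-\gamma=\lambda^me_k+O(\lambda^{m+1}),\qquad e_k=e+Ae+\dots+A^{k-1}e .
\]
The left sides together form a holomorphic germ with values in $\ell^\infty(\cH)$. So $(e_k)$ is bounded, and
\[
\Psi\circ\gamma-\gamma=\lambda^me_\infty+O(\lambda^{m+1}),\qquad e_\infty=\LIM e_k .
\]
From $e_{k+1}=e+Ae_k$ and \eqref{eq:comm} we obtain $e=(I-A)e_\infty$. But $\gamma$ satisfies \eqref{eq:Sigma}, so $e_\infty=\Pi e_\infty\in\cK$. Thus $e=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
By Lemma~\ref{lem:K}, after shrinking $\Sigma$ the map $\mu\mapsto H(\mu)(\bc)$ sends $\Sigma$ biholomorphically onto a submanifold $S$ with tangent space $T$. Let $w\mapsto\mu(w)$ be its inverse and put $h_w=H(\mu(w))$. This is the restriction of a quasiconformal map. On $\Sigma$ we have $F_1=H\circ\sigma=H$, so $h_w$ is invariant by Proposition~\ref{prop:ball}. In particular, curves in $S$ are persistent.

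Conversely, let $h$ be an invariant motion over a disc. Write $h=H\circ\beta$ near $0$, using (F2). By uniqueness of lifts, $H\circ\sigma\circ\beta=F_1\circ\beta=H\circ\beta$. Lemma~\ref{lem:inj} gives $\sigma\circ\beta=\beta$. So $\beta$ lies in $\Sigma$, and $h_\lambda(\bc)$ lies in $S$.
\end{proof}

\section{Summable orbits and positive transversality}\label{sec:sum}

\subsection{The functional attached to an orbit}
For a summable index $j$ and $|\rho|\le1$, define
\[
\theta_j=\sum_{0\le n<q_j}\frac{\rho^n}{D_{n,j}}\,\delta_{c_{n+1,j}}\in\ell^1(X).
\]
We write $\langle\theta,v\rangle=\sum_x\theta(x)v(x)$. Put $Bv(x)=v(g(x))/g'(x)$ for $x\in X\setminus P_0$, and $Bv=0$ on $X\cap P_0$. For bounded $v$, the following sum converges absolutely and telescopes:
\begin{equation}\label{eq:tel}
\langle\theta_j,v-\rho Bv\rangle=v(c_{1,j}).
\end{equation}
Adding the terms which come from $\cA-B$, we obtain
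\begin{equation}\label{eq:key}
\langle\theta_j,v-\rho\cA v\rangle=M_j(\rho)\,v(\bc).
\end{equation}

\begin{prop}\label{prop:rank}
Let $J$ be a set of summable indices and let
\[
N(\rho)=\Big\{\alpha\in\C^J:\sum_{j\in J}\alpha_jM_j(\rho)=0\Big\}.
\]
Then $N(\rho)=0$ for $|\rho|<1$, and $\dim N(1)\le\dim T$.
\end{prop}
\begin{proof}
For $\alpha\in N(\rho)$, put $\theta=\sum_j\alpha_j\theta_j$ and $\ell_\alpha(\mu)=\langle\theta,\dot H\mu\rangle$. By \eqref{eq:key},
\begin{equation}\label{eq:inv}
\ell_\alpha\circ(I-\rho A)=0 .
\end{equation}

We first show that $\ell_\alpha=0$ implies $\alpha=0$. Every Lipschitz function $\phi$ on $X$ belongs to $\cZ$, since $x+\lambda\phi(x)$ is a motion for small $\lambda$. Testing against Lipschitz bump functions which shrink to a point, and using dominated convergence, we see that $\ell_\alpha=0$ implies $\theta=0$.

Now apply \eqref{eq:tel} to the indicator function of $y\in X$. This is legitimate because $y$ has only finitely many preimages in $X$. We find that the $\alpha_j$ with $c_{1,j}=y$ sum to zero. The row $M_j(\rho)-e_j$ depends only on the point $c_{1,j}$, so $\sum_j\alpha_j(M_j(\rho)-e_j)=0$. Since $\alpha\in N(\rho)$, it follows that $\sum_j\alpha_je_j=0$, that is, $\alpha=0$.

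If $|\rho|<1$, then $I-\rho A$ is invertible by Proposition~\ref{prop:sigma}. So \eqref{eq:inv} gives $\ell_\alpha=0$.

Let $\rho=1$. The functional $\ell_\alpha$ is integration against the $L^1$ function $\sum_x\theta(x)\Gamma(\cdot,x)$. Hence \eqref{eq:LIM} and \eqref{eq:inv} give
\[
\ell_\alpha(\Pi\mu)=\LIM\ell_\alpha(A^k\mu)=\ell_\alpha(\mu).
\]
Therefore $\alpha\mapsto\ell_\alpha|\cK$ embeds $N(1)$ in the dual of $\cK$. This dual has dimension $\dim T$ by Lemma~\ref{lem:K}.
\end{proof}

\subsection{Completion of the proof of the Main Theorem}

\begin{proof}[Proof of part (2)]
By \eqref{eq:key} with $\rho=1$, each summable row vanishes on $T$. The rank bound is Proposition~\ref{prop:rank}. If all indices are summable, then $T\subset\ker M$ and $\dim\ker M\le\dim T$. So $\ker M=T$.

Now let $w(\lambda)$ be a passive curve, and let $T'$ be a linear complement of $T$. Since $S$ is a graph over $T$, we can write $w=s+t$, with $s$ a curve in $S$ and $t$ taking values in $T'$. The curve $s$ is passive by part (1). Suppose that $t=\lambda^mu+O(\lambda^{m+1})$ with $u\neq0$. For each holomorphic germ $\xi$ at $\bc$,
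\[
\xi(w(\lambda))-\xi(s(\lambda))=\lambda^mD\xi(\bc)u+O(\lambda^{m+1}).
\]
If $q_j<\infty$, take $\xi=\xi_{q_j,j}-p_{j'}$. Then \eqref{eq:rows} gives $M_ju=0$. If $q_j=\infty$, Cauchy's estimate shows that $D\xi_{n,j}(\bc)u$ is bounded in $n$. Since $|D_{n,j}|\to\infty$, we again get $M_ju=0$. Hence $u\in T\cap T'=0$, a contradiction. So $w=s$.
\end{proof}

\begin{proof}[Proof of part (3)]
The determinant of the matrix with rows $M_j(\rho)$ is real and continuous on $[0,1]$, and equals $1$ at $\rho=0$. By Proposition~\ref{prop:rank} it has no zero in $[0,1)$. Therefore $Q\ge0$. By part (2), $Q=0$ exactly when $\dim S>0$.
\end{proof}

\section{Families of the form $f+w$ and $wf$, and polynomials}\label{sec:fam}

In each case the lifting property is verified as in \cite{LSvS}, after which it remains to show that $Q\neq0$. When $\nu=1$, we write $\theta$ for $\theta_1$ with $\rho=1$. If $Q=0$, then \eqref{eq:key} becomes
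\begin{equation}\label{eq:Q0}
\langle\theta,\cA v\rangle=\langle\theta,v\rangle\qquad(v\in\cZ).
\end{equation}

\subsection{Additive families}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Take $P_0=\{0\}$, $g(0)=c$, $G_w=f+w$ on $U^*=U\setminus\{0\}$, $W=\C$ and $\bp\equiv0$. Note that $g(x)\ne c$ for $x\in X$.

Suppose that a motion $h$ over a disc satisfies
\begin{equation}\label{eq:sep}
0<|h_\lambda(g(x))-h_\lambda(c)|<d\qquad(x\in X).
\end{equation}
The covering property gives unique holomorphic functions $\lambda\mapsto\hat h_\lambda(x)\in U^*$ with $\hat h_0(x)=x$ and
\[
f(\hat h_\lambda(x))=h_\lambda(g(x))-h_\lambda(c).
\]
If $\hat h_\lambda(x)=\hat h_\lambda(y)$ for some $\lambda$, then $g(x)=g(y)$, and uniqueness of path lifting gives $x=y$. So $\hat h$ is a lift.

Every motion with values in $U^*$ satisfies \eqref{eq:sep}, so lifting can be repeated on the same disc. As $c$ is an interior point of $U$, we have $\sup_X|x-c|<d$. Hence an arbitrary motion satisfies \eqref{eq:sep} on a small disc. This proves the lifting property, and (1) follows from the Main Theorem.

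For (2), suppose that $Q=0$. Let $\mathcal M$ be the set of motions of $X$ over $\D$ with values in $U^*$. By Cauchy's estimate,
\[
\Lambda=\sup_{h\in\mathcal M}|\langle\theta,\dot h\rangle|<\infty .
\]
Let $\phi$ be a polynomial with $\phi(0)=0$. By robust separation there is $\eta>0$ such that, for $|t|\le\eta$, the map $y\mapsto y+t\phi(y)$ is injective on $B(0,d)$ and sends $B(0,d)\setminus\{0\}$ into $V\setminus\{0\}$. Given $h\in\mathcal M$ and $|t|=\eta$, the argument above produces $\tilde h\in\mathcal M$ with
\[
f(\tilde h_\lambda(x))=y+t\lambda\phi(y),\qquad y=h_\lambda(g(x))-h_\lambda(c).
\]
Its velocity at $x$ is $\cA\dot h(x)+t\phi(g(x)-c)/g'(x)$. By \eqref{eq:Q0}, \eqref{eq:tel} and $\phi(0)=0$, the pairing of this velocity with $\theta$ is
\[
\langle\theta,\dot h\rangle+t\,\langle\theta,\phi(\cdot-c)\rangle .
\]
Choose the argument of $t$ suitably and take the supremum over $h$. This gives $\Lambda\ge\Lambda+\eta|\langle\theta,\phi(\cdot-c)\rangle|$, so the last pairing is zero. Also $\langle\theta,1\rangle=Q=0$. Thus $\theta$ annihilates all polynomials, although $\theta(c)=1$.

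If $X\subset\R$, this contradicts the Weierstrass approximation theorem. So $Q\neq0$, and $Q>0$ by the Main Theorem.

In the complex case, let $\widehat X\subset U$ be the polynomial hull of $\overline X$. Runge's theorem gives $g(\widehat X)\subset\widehat X$. Since $|Dg^n(c)|\to\infty$, it follows that $c\in\partial\widehat X$. For a compact set with connected complement, every boundary point is a peak point of the uniform closure of the polynomials \cite[Chapter II]{Ga}. Integrating the powers of a peak function at $c$ against $\theta$ gives $\theta(c)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
By \cite[\S7.2]{LSvS}, $f_0$ has a real extension in $\mathcal F$ with robust separation, whose domain contains $[-\beta,\beta]\setminus\{0\}$. For $0<x\le\beta$ we have $f_0(x)\le2x$, so $f_c$ maps $[c,-c]$ into itself. By summability the orbit of $c$ avoids $0$. Now apply Theorem~\ref{thm:add}.
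\end{proof}

\subsection{Multiplicative families}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
If $f$ is odd, replace it by the entire function $f(\sqrt z)^2$, whose singular values lie in $\{0,1\}$, and replace $a,c$ by $a^2,c^2$. The map $z\mapsto z^2$ conjugates the two orbits, and it preserves summability and $Q$. So we may assume that $f$ is a covering over $\C\setminus\{0,1\}$.

Take $P_0=\{c\}$, $U=\C$, $W=\C\setminus\{0\}$, $G_w=wf$ and $\bp\equiv c$. Since $L=g/a$, the number $M_1$ is the series in the statement. Since $X$ is infinite, $g$ is injective on $X$, and $f$ omits $0$ and $1$ on $X$.

Any motion of $X$ omits $0$ over a small disc. We can then solve
\[
f(\hat h_\lambda(x))=h_\lambda(g(x))/h_\lambda(a)
\]
by the covering property. The lift omits $0$ and $c$, so the procedure can be repeated. By Schottky's theorem the lifts are uniformly bounded on a smaller disc. This is the lifting property.

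It remains to exclude $Q=0$, which we do by the classical equality case of Thurston's contraction. Take $z_1=0$ and $z_2=c$ in the kernel $\Gamma$ of \eqref{eq:kernel}, and put
\[
\varphi(z)=\sum_{x\in X}\theta(x)\Gamma(z,x).
\]
This function is integrable, and holomorphic off $\R$. Extend $\theta$ by zero off $X$. For real $x\neq0,c$, dominated convergence gives
\begin{equation}\label{eq:res}
(z-x)\varphi(z)\to-\theta(x)/\pi\qquad\text{as $z\to x$ non-tangentially.}
\end{equation}
In particular $\varphi\ne0$ almost everywhere. Let $\mu=|\varphi|/\varphi$, and let $h_\lambda$ be the quasiconformal map with coefficient $\lambda\mu$ which fixes $0,c,\infty$.

The displayed lifting equation defines $\hat h_\lambda$ on all of $\C\setminus f^{-1}\{0,1\}$. Extended by the identity, $\hat h$ is a holomorphic motion of $\C$ which fixes $0$ and $c$. Its Beltrami coefficient is $\lambda g^*\mu$. If $Q=0$, then \eqref{eq:Q0} gives
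\[
\int\varphi\,g^*\mu=\int\varphi\mu=\int|\varphi| .
\]
Hence $g^*\mu=\mu$ almost everywhere. Equivalently, $(\varphi\circ g)(g')^2/\varphi>0$ almost everywhere.

As $f$ is not affine, there is $x'\ne a$ with $g(x')=c_2$. Then $x'\notin X\cup\{0,c\}$. Let $\tau$ be the inverse branch of $g$ with $\tau(c_2)=x'$. On a small upper half-disc centred at $c_2$, the map $\tau$ omits $\R$. So $(\varphi\circ\tau)(\tau')^2/\varphi$ is meromorphic there and positive almost everywhere, and hence is a positive constant.

Let $z\to c_2$ vertically. By \eqref{eq:res}, $(z-c_2)\varphi(z)$ has a non-zero limit. On the other hand $(z-c_2)\varphi(\tau(z))\to0$, because either $x'\notin\R$ or \eqref{eq:res} applies at $x'$ with $\theta(x')=0$. This is a contradiction. So $Q\neq0$, and $Q>0$ by the Main Theorem.
\end{proof}

\subsection{Real polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $G_w$ be the nearby polynomial with critical values $w$ and critical points $\bp(w)$, and take $U=\C$. Levin \cite[Section 2]{Le2} proved that $w$ is a local coordinate, and that for any $s$ summable critical points of a polynomial the rows \eqref{eq:rows} have rank $s$. Thus $Q\ne0$. It remains to check the lifting property, for which we follow \cite[Appendix C]{LSvS}.

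Choose a large disc $\Delta$ with $f^{-1}(\Delta)\subset\Delta$. By Slodkowski's theorem \cite{Sl}, a motion of $X$ extends, for small $\lambda$, to a motion of $\C$ which is the identity outside $\Delta$. Let $\mu_\lambda$ be its Beltrami coefficient. Let $h^{(k)}_\lambda(z)=z+O(1/z)$ be the quasiconformal map with coefficient $(f^k)^*\mu_\lambda$.

These coefficients are supported in $\overline\Delta$ and have norm $O(\lambda)$, uniformly in $k$. So $h^{(k)}_\lambda\to\mathrm{id}$ uniformly in $k$ as $\lambda\to0$. The map $h^{(k)}_\lambda\circ f\circ(h^{(k+1)}_\lambda)^{-1}$ is a monic centred polynomial with the same critical multiplicities as $f$. Its critical values are $w=h^{(k)}_\lambda(\bc)$. On a disc independent of $k$ it therefore equals $G_w$. So the $h^{(k)}$ are uniformly bounded successive lifts, and the Main Theorem gives $Q>0$.
\end{proof}

\appendix
\section{Two examples}\label{app}

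In both examples $U=B(0,3)$, $P_0=\{4,5\}$, $W=\C^2$ and $\bp$ is constant.

\subsection{Bounded derivatives and convergent series do not suffice}
Let $G_w(z)=\kappa z$ be an irrational rotation, independent of $w$. Choose $c_{1,1},c_{1,2}$ on the unit circle with disjoint orbits. The lifts of a motion are $\kappa^{-k}h_\lambda\circ g^k$, so the lifting property holds.

If $\cA v=v$, then $v(x)/x$ is constant on each of the two orbits. All such $v$ are bounded, and they form a space of dimension two. But both orbits are dense in the circle, so only the multiples of $v(x)=x$ extend continuously. Hence $T=\C\,\bc$, and bounded invariant vector fields need not be tangent to $S$.

Moreover $L=0$, so the series defining $M$ converge and $M=I$. Thus $\ker M\neq T$ in the absence of summability.

\subsection{The sign can fail at attracting cycles}
Let $c_{1,1}=c_{1,2}=0$ and $G_w(z)=z/2+w_1$. Every lift is the trivial motion, so the lifting property holds. The critical relations are
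\[
R_j(w)=G_w(w_j)-w_j=w_1-w_j/2,\qquad j=1,2 .
\]
The normalised determinant of \cite{LSvS} is $\det D\mathcal R/g'(0)^2=-1$. So even for a finite postcritical set, the sign statement needs an expansion hypothesis, such as that of \cite[Corollary 4.3]{LSvS} or of part (3) above.

\begin{thebibliography}{LSvS2}
\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.
\bibitem[As]{As} M. Astorg, \emph{Summability condition and rigidity for finite type maps}, arXiv:1602.05172.
\bibitem[Av]{Av} A. Avila, \emph{Infinitesimal perturbations of rational maps}, Nonlinearity 15 (2002), 695--704.
\bibitem[ALM]{ALM} A. Avila, M. Lyubich and W. de Melo, \emph{Regular or stochastic dynamics in real analytic families of unimodal maps}, Invent. Math. 154 (2003), 451--550.
\bibitem[Be1]{Be1} L. Bers, \emph{An approximation theorem}, J. Analyse Math. 14 (1965), 1--4.
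\bibitem[Be2]{Be2} L. Bers, \emph{Automorphic forms and Poincar\'e series for infinitely generated Fuchsian groups}, Amer. J. Math. 87 (1965), 196--214.
\bibitem[BR]{BR} L. Bers and H. L. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986), 259--286.
\bibitem[Ga]{Ga} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.
\bibitem[GL]{GL} F. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller Theory}, Amer. Math. Soc., 2000.
\bibitem[Le1]{Le1} G. Levin, \emph{On an analytic approach to the Fatou conjecture}, Fund. Math. 171 (2002), 177--196.
\bibitem[Le2]{Le2} G. Levin, \emph{Perturbations of weakly expanding critical orbits}, in Frontiers in Complex Dynamics, Princeton Univ. Press, 2014, 163--196; arXiv:1111.6270.
\bibitem[LSvS]{LSvS} G. Levin, W. Shen and S. van Strien, \emph{Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps}, arXiv:1902.06732.
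\bibitem[LSvS2]{LSvS2} G. Levin, W. Shen and S. van Strien, \emph{Transversality in the setting of hyperbolic and parabolic maps}, arXiv:1901.09941.
\bibitem[Ma]{Ma} P. Makienko, \emph{Remarks on the Ruelle operator and the invariant line fields problem. II}, Ergodic Theory Dynam. Systems 25 (2005), 1561--1581.
\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.
\bibitem[MV]{MV} P. Mazet and J.-P. Vigu\'e, \emph{Points fixes d'une application holomorphe d'un domaine born\'e dans lui-m\^eme}, Acta Math. 166 (1991), 1--26.
\bibitem[Mu]{Mu} J. Mujica, \emph{Complex Analysis in Banach Spaces}, North-Holland, 1986.
\bibitem[Sl]{Sl} Z. Slodkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991), 347--355.
\bibitem[Ts]{Ts} M. Tsujii, \emph{A simple proof for monotonicity of entropy in the quadratic family}, Ergodic Theory Dynam. Systems 20 (2000), 925--933.
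\end{thebibliography}

\end{document}
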